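# A Short Analysis of Conditional Additive Smoothing in Batch Universal Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In batch universal prediction, $n$ training sequences from an unknown source are used to predict one more. Bondaschi and Gastpar recently determined the maximal batch regret of conditional add-$\beta$ estimators for binary memoryless sources. They showed that the best bias equals the best regret coefficient, and that it increases strictly with $n$ to Krichevsky's constant. We give a short, self-contained proof of this result. One integral formula describes the regret for all source parameters, batch sizes and sequence lengths at once, with a sharper remainder than was known. The same formula identifies the optimal bias without computer calculations. By a separate argument, we also shorten the proof of their minimax theorem for binary Markov sources.

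## I. Introduction

A universal predictor must assign probabilities to future tokens without knowing which source in a given class produces them. The oldest strategy is to count the tokens seen so far and add a bias $\beta>0$ to each count. The best bias depends on the task. For one next token, Krichevsky [3] found that it is $\beta_0\approx0.50922$, slightly above the familiar value $1/2$. The discrepancy comes from sources under which one token appears only a few times.

Bondaschi and Gastpar [1], [2] consider the prediction of a whole sequence after a batch of $n$ training sequences. The main result of [1] determines the regret of additive smoothing in this setting, and the optimal bias for each $n$. Our purpose is to prove that result, at full strength, by a more direct route.

### A. Main contributions

Section II fixes the notation. Section III writes the Poisson regret function as a Laplace transform. This is the only tool that we need for memoryless sources.

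Section IV gives one expansion of batch regret that holds on the whole simplex. It contains the interior, endpoint, large-$n$ and fixed-$n$ results [1, Theorems 4, 5, 6 and 8]. The proof rests on one observation: replacing a binomial count by a Poisson count changes that token's contribution to the regret by an amount that is, to leading order, *linear* in its probability. The two probabilities sum to one, so the total change is a constant, which can be read off at an endpoint.

Section V determines the optimal bias [1, Proposition 7 and Theorem 9], treating finite and infinite $n$ together. The new ingredient is a linear differential inequality in $\beta$, which survives averaging over the test sequence.

Section VI is independent of Sections III–V and reproves the Markov minimax theorem [1, Theorem 16]. We do not revisit the regret-capacity and Rényi results of [1].

### B. Related work

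The only earlier proof of the main result that we know is in [1, Appendices C–F]. Following Krichevsky [3], it handles small counts by Le Cam's inequality and truncation, and large counts by Taylor expansion and tail bounds. It then sums over the test sequence separately for large and for fixed $n$. Its analysis of the optimal bias uses a fourth-order expansion, a generalized rule of signs, and two lemmas checked with Mathematica. Our argument needs no split into regimes, tail bounds, moment expansions or machine computation.

Several ingredients are borrowed, and we prove them again below. The Laplace representation (5) and the sign pattern of its kernel appear in [1, Appendix F], where they serve only to count zeros. Our comparison of different batch sizes, in the last step of Appendix B, also comes from there. Integral formulas for logarithmic expectations were developed by Knessl [4], Cheraghchi [5], and Merhav and Sason [6]. The differentiation in Lemma 6 is Laguerre's classical device for proving rules of signs [7, Part V]. For Poisson observations and $\beta=1/2$, Li [8] expresses the exact prediction risk as an average of the form (3), and bounds it with computer assistance.

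For Markov sources, our upper bound streamlines the concentration argument of [1, Appendix H], which builds on [9]. Our lower bound replaces the conjugate-prior construction of [1, Appendix I] by the integration by parts behind the van Trees inequality [10].

## II. Background

Logarithms are natural. The training batch $\mathbf X^n$ consists of $n$ binary sequences of length $\ell$. These and the test sequence $Y^\ell$ are drawn independently from $p_\theta$. The *batch regret* of a predictor $\hat p$ is

$$R_{n,\ell}(\hat p,\theta)\triangleq\mathbb E_\theta\log\frac{p_\theta(Y^\ell)}{\hat p(Y^\ell\mid\mathbf X^n)}.$$

For memoryless sources, the tokens are i.i.d. $\mathsf{Bernoulli}(\theta)$. After seeing $k$ ones among $m$ training and test tokens, the *conditional add-$\beta$ estimator* $\hat p_\beta$ predicts a one with probability $(k+\beta)/(m+2\beta)$. With $t=n\ell$, the chain rule gives

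$$R_{n,\ell}(\hat p_\beta,\theta)=\sum_{m=t}^{t+\ell-1}\rho_m(\theta),\qquad \rho_m(\theta)=\log(m+2\beta)+B_m(\theta)+B_m(1-\theta).\tag{1}$$

Here $B_m(\theta)\triangleq\theta[\log\theta-\mathbb E\log(K+\beta)]$ with $K\sim\mathsf{Binomial}(m,\theta)$, and $B_m(0)=0$. The Poisson counterpart of $B_m$ is

$$\Delta_\beta(\lambda)\triangleq\lambda\,[\log\lambda-\mathbb E\log(Z+\beta)],\qquad Z\sim\mathsf{Pois}(\lambda),\tag{2}$$

with $\Delta_\beta(0)=0$. It is continuous in $\lambda$. For $\lambda>0$, it is convex and strictly decreasing in $\beta$.

Put $L_n\triangleq\log(1+1/n)$ and define the averages

$$\Delta_{\beta,n}(\lambda)\triangleq\frac1{L_n}\int_0^{L_n}\Delta_\beta(\lambda e^s)\,ds,\qquad \Delta_{\beta,\infty}\triangleq\Delta_\beta.\tag{3}$$

For $n\in\{1,2,\ldots,\infty\}$, let

$$C_{\beta,n}\triangleq\beta+\sup_{\lambda\ge0}\Delta_{\beta,n}(\lambda),\qquad \beta_n^\star\triangleq\inf\{\beta>0:\Delta_{\beta,n}\le0\text{ on }(0,\infty)\}.$$

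As in [1], we write $C_\beta=C_{\beta,\infty}$ and $\beta_0=\beta_\infty^\star$.

*Regime.* For memoryless sources, the constants in $O(\cdot)$ depend on $\beta$ alone, unless indicated otherwise.

## III. A Laplace representation of the Poisson regret

Let

$$\kappa(x)\triangleq\frac{(1-x)^{\beta-1}}{-\log(1-x)}\quad(0<x<1),\qquad \kappa(x)\triangleq0\quad(x\ge1),$$

and set $w(x)\triangleq\kappa(x)-1/x$. Direct integration shows that

$$w(x)=\frac1x\left(\int_0^1(1-x)^{\beta-v}\,dv-1\right),\qquad0<x<1.\tag{4}$$

We will use Frullani's identity, $\log(a/b)=\int_0^\infty(e^{-bs}-e^{-as})\,ds/s$. Its integrand has constant sign in $s$. Hence, for random $a$ and $b$, expectations may be taken inside the integral whenever $\mathbb E|\log(a/b)|<\infty$.

**Lemma 1 (Laplace representation).** *For all $\beta,\lambda>0$,*

$$\Delta_\beta(\lambda)=\lambda\int_0^\infty e^{-\lambda x}w(x)\,dx.\tag{5}$$

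*Moreover, uniformly over $\lambda>0$,*

$$\lambda\int_0^\infty e^{-\lambda x}|w(x)|\,dx=O(1),\qquad \Delta_\beta(\lambda)=\frac12-\beta+O\!\left(\frac1\lambda\right).\tag{6}$$

*Proof.* By (4), $w(x)=\frac12-\beta+O(x)$ near zero. Thus both $f=w$ and $f=(w-\frac12+\beta)/x$ are integrable on $[\frac12,1]$ and bounded elsewhere. For either choice,

$$\int_0^\infty e^{-\lambda x}|f(x)|\,dx=O(1/\lambda)+O(e^{-\lambda/2})=O(1/\lambda).$$

The first choice gives the first estimate in (6). Given (5), the second choice gives the second estimate, because $\lambda xe^{-\lambda x}\le e^{-\lambda x/2}$.

To prove (5), apply Frullani's identity to (2):

$$\frac{\Delta_\beta(\lambda)}\lambda=\lim_{\varepsilon\downarrow0}\left[\int_\varepsilon^\infty e^{-\beta s-\lambda(1-e^{-s})}\frac{ds}s-\int_\varepsilon^\infty e^{-\lambda x}\frac{dx}x\right].$$

The substitution $x=1-e^{-s}$ turns the first integral into $\int_{1-e^{-\varepsilon}}^\infty e^{-\lambda x}\kappa(x)\,dx$. Moving the lower limit of the second to $1-e^{-\varepsilon}$ changes it by at most $\log\frac{\varepsilon}{1-e^{-\varepsilon}}$, which tends to zero. ∎

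## IV. Asymptotic batch regret for all batch sizes

By symmetry, it suffices to describe the regret for $\theta\le1/2$.

**Theorem 2 (Uniform expansion).** *Let $\beta>0$. Uniformly over positive integers $n,\ell$ and over $\theta\in[0,\frac12]$,*

$$R_{n,\ell}(\hat p_\beta,\theta)=\bigl(\beta+\Delta_{\beta,n}(n\ell\theta)\bigr)\log\left(1+\frac1n\right)+O\!\left(\frac1{n^2\ell}\right).\tag{7}$$

*Consequently,*

$$\max_{\theta\in[0,1]}R_{n,\ell}(\hat p_\beta,\theta)=C_{\beta,n}\log\left(1+\frac1n\right)+O\!\left(\frac1{n^2\ell}\right).\tag{8}$$

Appendix A contains the proof. Both limits studied in [1] follow at once.

**Corollary 3 (Fixed and large batch sizes).** *For fixed $n$ and $\ell\to\infty$, the maximal batch regret of $\hat p_\beta$ tends to $C_{\beta,n}L_n$. For $n\to\infty$ and arbitrary $\ell=\ell(n)$, it equals $C_\beta L_n+o(1/n)=C_\beta/n+o(1/n)$.*

*Proof.* In view of (8), we only need $C_{\beta,n}\to C_\beta$. This holds because $\Delta_{\beta,n}$ is an average of $\Delta_\beta$, so that $C_{\beta,n}\le C_\beta$, and because $\Delta_{\beta,n}\to\Delta_\beta$ pointwise. ∎

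*Remark.* At $\theta=0$, the main term of (7) is $\beta L_n$. For $\theta\in[\delta,\frac12]$, it is $\frac12L_n+O_{\beta,\delta}(1/(n^2\ell))$ by (6). These are the endpoint and interior expansions of [1], with the same remainders.

## V. The optimal bias

By (8), choosing the bias amounts to minimizing $C_{\beta,n}$.

**Theorem 4 (Optimal bias and its growth with the batch size).** *Let $n\in\{1,2,\ldots,\infty\}$. There is a finite $\lambda_n^\star>1$ with $\Delta_{\beta_n^\star,n}(\lambda_n^\star)=0$. The unique minimizer of $C_{\beta,n}$ over $\beta>0$ is $\beta_n^\star$, and*

$$\min_{\beta>0}C_{\beta,n}=C_{\beta_n^\star,n}=\beta_n^\star.$$

*Furthermore,*

$$\frac12<\beta_1^\star<\beta_2^\star<\cdots<\beta_0<1,\qquad\lim_{n\to\infty}\beta_n^\star=\beta_0.$$

The proof is in Appendix B. Raising the bias above $\beta_n^\star$ increases the regret coefficient at $\lambda=0$, while lowering it increases the coefficient at $\lambda_n^\star$. The second fact follows from the inequality $1+\partial_\beta\Delta_\beta<-2\Delta_\beta$, whose right-hand side has average zero at $(\beta_n^\star,\lambda_n^\star)$. The case $n=\infty$ recovers Krichevsky's optimal bias.

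## VI. Markov sources

Fix $0<\delta<1/2$. A binary Markov source is specified by the probability $\nu$ that the first token is a one, and by the probabilities $r_h\in[\delta,1-\delta]$ that a one follows the token $h\in\{0,1\}$. Three classes are considered in [1]:

- the *known* class, in which $\nu$ is fixed;
- the *stationary* class, in which $\nu=r_0/(1+r_0-r_1)$;
- the *free* class, in which $\nu$ ranges over $[0,1]$.

**Theorem 5 (Minimax regret for Markov sources).** *As $n,\ell\to\infty$ jointly, $\inf_{\hat p}\sup_\theta R_{n,\ell}(\hat p,\theta)$ equals $1/n+o(1/n)$ for the known and stationary classes, and $3/(2n)+o(1/n)$ for the free class.*

The proof is in Appendix C. For the converse, we concentrate the prior near the fair coin, where Pinsker's inequality is asymptotically tight and every token is almost uniform given the past. As in [1], the first token in the free class is predicted by the rule of Braess and Sauer [11].

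## VII. Conclusion

For binary memoryless sources, the kernel $w$ governs the whole analysis of conditional additive smoothing. Its integrability gives a uniform expansion of batch regret. Its sign pattern and one trapezoidal bound give the optimal bias and its dependence on $n$. For Markov sources, the minimax lower bound reduces to the second moment of a score.

## Appendix A: Proof of Theorem 2

Fix an integer $m\ge1$ and a real $u\in[m,m+1]$. We compare $K\sim\mathsf{Binomial}(m,\theta)$ with $Z\sim\mathsf{Pois}(u\theta)$ through the function

$$g(y)\triangleq(1-y)_+^m-e^{-uy},\qquad y\ge0.$$

We have $1-my^2\le e^{my}(1-y)_+^m\le1$. The lower bound is trivial for $y\ge1$, and otherwise follows from $e^y\ge1+y$ and Bernoulli's inequality. Also, $1-y\le e^{(m-u)y}\le1$. Since $z+z^2\le8e^{z/2}$ for $z\ge0$, these bounds give

$$|g(y)|\le(y+my^2)e^{-my}\le\frac8m\,e^{-my/2}.\tag{9}$$

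Let $0<\theta\le1$. Frullani's identity, the substitution $x=1-e^{-s}$, and $\kappa=1/x+w$ yield

$$\mathbb E\log(Z+\beta)-\mathbb E\log(K+\beta)=\int_0^\infty g(\theta x)\kappa(x)\,dx=\int_0^\infty\frac{g(y)}y\,dy+\int_0^\infty g(\theta x)w(x)\,dx.$$

The first integral on the right is a finite number $c$ that *does not depend on $\theta$*. The second is $O(1/(m^2\theta))$, by (9) and by (6) with $\lambda=m\theta/2$. Multiplying by $\theta$, we obtain

$$B_m(\theta)=\frac{\Delta_\beta(u\theta)}u+\theta\,(c-\log u)+O(m^{-2}),$$

which also holds at $\theta=0$. Substituting this for $\theta$ and $1-\theta$ in (1) gives

$$\rho_m(\theta)=\log(m+2\beta)+c-\log u+\frac{\Delta_\beta(u\theta)+\Delta_\beta(u(1-\theta))}u+O(m^{-2}).$$

For $\theta\le1/2$, (6) gives $\Delta_\beta(u(1-\theta))=\frac12-\beta+O(1/m)$. Hence $\rho_m(\theta)-\Delta_\beta(u\theta)/u$ is constant on $[0,\frac12]$, up to $O(m^{-2})$. At $\theta=0$ it equals $\log\frac{m+2\beta}{m+\beta}=\beta/u+O(m^{-2})$. Therefore

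$$\rho_m(\theta)=\frac{\beta+\Delta_\beta(u\theta)}u+O(m^{-2}),\qquad0\le\theta\le\tfrac12.$$

Integrate over $u\in[m,m+1]$ and sum over $t\le m<t+\ell$:

$$R_{n,\ell}(\hat p_\beta,\theta)=\int_t^{t+\ell}\bigl(\beta+\Delta_\beta(u\theta)\bigr)\frac{du}u+O\!\left(\frac\ell{t^2}\right).$$

The substitution $u=te^s$ gives (7).

Finally, (6) shows that $\Delta_{\beta,n}(\lambda)=\frac12-\beta+O(1/t)$ for all $\lambda\ge t/2$. Its suprema over $[0,t/2]$ and $[0,\infty)$ thus differ by $O(1/t)$. Since $L_n\le1/n$, (8) follows. ∎

## Appendix B: Proof of Theorem 4

We first draw two consequences of (4) and (5).

**Lemma 6 (Signs of $\Delta_\beta$).** *The following hold on $(0,\infty)$.*

1. *$\Delta_1$ is negative.*
2. *For $\frac12\le\beta<1$, $\Delta_\beta$ has at most two zeros, and $\{\Delta_\beta>0\}$ is an interval, possibly empty.*
3. *$\Delta_{1/2}(\lambda)$ is negative for $\lambda\le2$ and positive for all large $\lambda$.*

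*Proof.* Recall that $w<0$ on $[1,\infty)$. On $(0,1)$, (4) shows that $w(x)$ has the sign of $M(s)-1$, where

$$M(s)\triangleq\int_0^1e^{(v-\beta)s}\,dv,\qquad s=-\log(1-x).$$

If $\beta=1$, then $M(s)<1$ for $s>0$, and (5) gives the first claim.

If $\frac12\le\beta<1$, then $M$ is strictly convex and unbounded on $[0,\infty)$, with $M(0)=1$ and $M'(0)=\frac12-\beta$. So there is an $x_0\in[0,1)$ with $w<0$ on $(0,x_0)$ and $w>0$ on $(x_0,1)$. Put

$$H(\lambda)\triangleq\frac{e^\lambda\Delta_\beta(\lambda)}\lambda=\int_0^\infty e^{\lambda(1-x)}w(x)\,dx.$$

The sign pattern of $w$ gives

$$\frac d{d\lambda}\left[e^{\lambda(x_0-1)}H'(\lambda)\right]=\int_0^\infty e^{\lambda(x_0-x)}(x_0-x)(1-x)\,w(x)\,dx<0.$$

Thus $H'$ has at most one zero, at which it passes from positive to negative. This proves the second claim.

If $\beta=\frac12$, then $x_0=0$, so $(1-x)w(x)>0$ for $x\ne1$, and $H$ is increasing. Moreover $H(\lambda)\to\infty$, because the integral over $(0,1)$ diverges while the one over $(1,\infty)$ tends to zero. It remains to check that $\Delta_{1/2}(2)<0$, that is,

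$$S\triangleq\sum_{k\ge0}\frac{2^k}{k!}\log\frac{2k+1}4>0.$$

The weights for $k=0,\ldots,4$ are $1,2,2,\frac43,\frac23$. The remaining weights sum to more than $\frac4{15}+\frac4{45}>\frac13$, and their logarithms are at least $\log\frac{11}4$. Hence

$$e^{3S}>\left(\frac{15}{16}\right)^6\frac{7^4\cdot9^2\cdot11}{4^{10}}\ge\frac58\cdot\frac{2139291}{1048576}>1.\qquad∎$$

**Lemma 7 (Slope in $\beta$).** *For $\beta\ge\frac12$ and $\lambda\ge1$,*

$$1+\partial_\beta\Delta_\beta(\lambda)+2\Delta_\beta(\lambda)<0.$$

*Proof.* We have $-\partial_\beta\Delta_\beta(\lambda)=\lambda\,\mathbb E\frac1{Z+\beta}=\lambda\int_0^1e^{-\lambda x}(1-x)^{\beta-1}dx$. By (5), the quantity in the lemma therefore equals

$$\lambda\int_0^1e^{-\lambda x}\left[1-(1-x)^{\beta-1}+2w(x)\right]dx+\lambda\int_1^\infty e^{-\lambda x}\,\frac{x-2}x\,dx.$$

The integrand in (4) is strictly convex in $v$, so the trapezoidal rule overestimates its integral. Together with $(1-x)^\beta\le1-x/2$, this gives

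$$2w(x)<\frac{(1-x)^{\beta-1}+(1-x)^\beta-2}x=(1-x)^{\beta-1}+2\,\frac{(1-x)^\beta-1}x\le(1-x)^{\beta-1}-1.$$

So the first term is negative. Since $(x-2)/x\le(x-2)/2$, the second is at most $\frac12e^{-\lambda}(1/\lambda-1)\le0$. ∎

*Proof of Theorem 4.* Fix $n\in\{1,2,\ldots,\infty\}$.

*Existence.* By Lemma 1, $\Delta_{\beta,n}$ is bounded and tends to $\frac12-\beta$ as $\lambda\to\infty$. The function

$$F(\beta)\triangleq\sup_{\lambda\ge1}\Delta_{\beta,n}(\lambda)$$

is finite and convex on $(0,\infty)$, hence continuous. Lemma 6 and the limit just noted give $F(\frac12)>0>F(1)$. So $F(b)=0$ for some $b\in(\frac12,1)$. Since $\frac12-b<0$, this supremum is attained at a finite $\lambda^\star\ge1$.

For $0<\lambda\le1$, the average (3) involves only arguments in $(0,2]$, so $\Delta_{b,n}(\lambda)\le\Delta_{1/2,n}(\lambda)<0$. It follows that $\lambda^\star>1$, that $\Delta_{b,n}\le0$ everywhere, and that $C_{b,n}=b$. For $\beta<b$, we have $\Delta_{\beta,n}(\lambda^\star)>\Delta_{b,n}(\lambda^\star)=0$. Hence $b=\beta_n^\star$.

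*Optimality.* If $\beta>b$, then taking $\lambda=0$ gives $C_{\beta,n}\ge\beta>b$. If $0<\beta<b$, then convexity in $\beta$ and Lemma 7, applied at $b$, give

$$\Delta_\beta(\lambda)>\Delta_b(\lambda)+(b-\beta)\bigl(1+2\Delta_b(\lambda)\bigr),\qquad\lambda\ge1.$$

Take the average (3) at $\lambda^\star$. The terms in $\Delta_b$ vanish, leaving $\Delta_{\beta,n}(\lambda^\star)>b-\beta$. So $C_{\beta,n}>b$ in this case too.

*Dependence on $n$.* Let $n$ be finite, and consider $f(s)=\Delta_b(\lambda^\star e^s)$ on $[0,L_n]$. It has zero integral, so by Lemma 6 its positive set $P$ is a nonempty interval, and $f<0$ almost everywhere outside $P$.

Choose an interval $J\subset[0,L_n]$ of length $L_{n+1}<L_n$ that either lies in the closure of $P$ or contains $P$. Then $\int_Jf>0$. This is clear in the first case, and in the second we have discarded only a negative part of the integral. Thus both $\Delta_{b,n+1}$ and $\Delta_b$ take positive values, which forces $b<\beta_{n+1}^\star$ and $b<\beta_0$.

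Finally, if $\beta<\beta_0$, then $\Delta_\beta(\lambda)>0$ for some $\lambda$. By continuity, $\Delta_{\beta,n}(\lambda)>0$ for all large $n$, and then $\beta_n^\star>\beta$. Therefore $\beta_n^\star\to\beta_0$. ∎

## Appendix C: Proof of Theorem 5

Here constants depend on $\delta$ only, and all error terms are uniform in the source and in the position $s$. Let $d(\cdot\|\cdot)$ be the binary KL divergence. Let $q_s$ be the probability that a predictor assigns to $Y_{s+1}=1$ given $(\mathbf X^n,Y^s)$. By the chain rule,

$$R_{n,\ell}(\hat p,\theta)=\mathbb E\,d(\nu\|q_0)+\sum_{s=1}^{\ell-1}\sum_{h=0}^1\mathbb E\bigl[\mathbf 1\{Y_s=h\}\,d(r_h\|q_s)\bigr].\tag{10}$$

### A. Upper bound

Let $a_h=\sum_{s=1}^{\ell-1}\mathbb P(Y_s=h)$, so that $\delta(\ell-2)\le a_h\le\ell$. Let $N_h$ count the training transitions out of $h$, and let $S_h$ count those that lead to a one. Define $\hat r_h$ by clipping $S_h/N_h$ to $[\delta,1-\delta]$, with $\hat r_h=\frac12$ if $N_h=0$. With the choice $q_s=\hat r_{Y_s}$ for $s\ge1$, the double sum in (10) equals $\sum_ha_h\,\mathbb E\,d(r_h\|\hat r_h)$.

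Reveal the $n\ell$ training tokens one at a time. Then $D_h=S_h-r_hN_h$ is a sum of martingale differences bounded by one, and

$$\mathbb EN_h=na_h,\qquad\mathbb ED_h^2=na_h\,r_h(1-r_h).$$

Changing a token shifts the conditional probability of a one $j$ steps later in its sequence by $|r_1-r_0|^j$. The Doob martingale of $N_h$ therefore has increments bounded by $\sum_{j\ge0}(1-2\delta)^j=1/(2\delta)$.

Put $\varepsilon=(n\ell)^{-1/4}$. By the Azuma–Hoeffding inequality, both $|D_h|$ and $|N_h-na_h|$ are at most $\varepsilon na_h$, except with probability at most $4e^{-c\sqrt{n\ell}}$ for some $c>0$. When both bounds hold,

$$|\hat r_h-r_h|\le\frac{|D_h|}{(1-\varepsilon)na_h}=O(\varepsilon),\qquad d(r_h\|\hat r_h)=(1+O(\varepsilon))\frac{(\hat r_h-r_h)^2}{2r_h(1-r_h)}.$$

In all cases $d(r_h\|\hat r_h)\le\log(1/\delta)$. Hence

$$\mathbb E\,d(r_h\|\hat r_h)\le\frac{1+o(1)}{2na_h},\tag{11}$$

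and the double sum is at most $(1+o(1))/n$.

It remains to choose $q_0$.

- In the known class, $q_0=\nu$ has no cost.
- In the stationary class, take $q_0=\hat r_0/(1+\hat r_0-\hat r_1)$. Both $\nu$ and $q_0$ lie in $[\delta,1-\delta]$, and $d(\nu\|q_0)=O(\sum_h(\hat r_h-r_h)^2)$. By (11) and Pinsker's inequality, its mean is $O(1/(n\ell))=o(1/n)$.
- In the free class, we use the theorem of Braess and Sauer [11]: there is an estimator $\hat\nu$, based on $n$ i.i.d. $\mathsf{Bernoulli}(\nu)$ samples, with $\sup_{\nu\in[0,1]}\mathbb E\,d(\nu\|\hat\nu)=(1+o(1))/(2n)$. Apply it to the first tokens of the training sequences.

### B. Lower bound

Now put $\varepsilon=n^{-1/4}$, with $n$ large. Draw $r_0$, $r_1$ and, in the free class, $\nu$ independently from the density

$$\varphi(r)=\frac1\varepsilon\cos^2\frac{\pi(r-1/2)}{2\varepsilon},\qquad|r-\tfrac12|\le\varepsilon.$$

Its Fisher information is $\pi^2\sqrt n$. Maximal regret is at least the prior average of (10), and expectations below include this average.

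Let $r$ be one of the drawn parameters, let $U$ be the tokens observed so far, and define the score $V=\partial_r\log[\varphi(r)p_\theta(U)]$. The set of possible values of $U$ does not depend on the drawn parameters. Let an estimate $q$ and an event $A$ be determined by $U$. Since $\varphi$ vanishes at the ends of its support, integration by parts in $r$ gives $\mathbb E[\mathbf 1_A(q-r)V]=\mathbb P(A)$. The Pinsker and Cauchy–Schwarz inequalities then give

$$\mathbb E[\mathbf 1_A\,d(r\|q)]\ge2\,\mathbb E[\mathbf 1_A(q-r)^2]\ge\frac{2\,\mathbb P(A)^2}{\mathbb E[\mathbf 1_AV^2]}.\tag{12}$$

The score is the sum of $\varphi'(r)/\varphi(r)$ and one bounded term for each token. These terms are orthogonal, since each token's term has mean zero given $\theta$ and the earlier tokens.

Take $r=r_h$, $U=(\mathbf X^n,Y^s)$ and $A=\{Y_s=h\}$, where $2\le s\le\ell-1$. Given $\theta$ and the past, every non-initial token equals $h$ with probability $\frac12+o(1)$. A token in position three or later of its sequence thus contributes

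$$\mathbb E\,\frac{\mathbf 1\{\text{the previous token is }h\}}{r_h(1-r_h)}=2+o(1)$$

to $\mathbb EV^2$. The other tokens and the prior contribute $O(n)$ in total. Hence $\mathbb EV^2=(2+o(1))n\ell$.

Write $V=V'+O(1)$, where $V'$ omits the term of $Y_s$. Conditioning on $\theta$ and the tokens before $Y_s$ gives $\mathbb E[\mathbf 1_AV'^2]=(\frac12+o(1))\,\mathbb EV'^2$. By the triangle inequality in $L^2$,

$$\mathbb E[\mathbf 1_AV^2]=(1+o(1))\,n\ell.$$

Since $\mathbb P(A)=\frac12+o(1)$, (12) bounds each of these $2(\ell-2)$ terms of (10) from below by $(1-o(1))/(2n\ell)$. Their sum is at least $(1-o(1))/n$, in all three classes.

In the free class, also apply (12) with $r=\nu$, $U=\mathbf X^n$ and $A$ the sure event. Then $\mathbb EV^2=(4+o(1))n$, so the first term of (10) adds at least $(1-o(1))/(2n)$. ∎
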